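\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{A short proof of the global determinism of\\ completely regular semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{140mm}
\noindent\textbf{ABSTRACT.}
The nonempty subsets of a semigroup form a semigroup under setwise multiplication, called its global. Yu and Zhao proved, under the generalized continuum hypothesis, that completely regular semigroups with isomorphic globals are isomorphic. We give a short, self-contained proof of their theorem. It uses no structure theory, only the fact that every element lies in a subgroup. The earlier theorems on completely simple semigroups and on bands are obtained as special cases instead of being used.
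\end{minipage}
\end{center}

\section{Introduction}

For a semigroup $S$, let $P(S)$ be the set of its nonempty subsets, with the product $AB=\{ab\mid a\in A,\ b\in B\}$. This is the \emph{power semigroup}, or \emph{global}, of $S$. One calls a class of semigroups \emph{globally determined} when $P(S)\cong P(T)$ implies $S\cong T$ for all its members $S$ and $T$. The subject goes back to Tamura and Shafer \cite{TS}, and Mogiljanskaja \cite{M} showed that the implication fails for semigroups in general.

Among completely regular semigroups, it was established for groups \cite{TS}, semilattices \cite{K}, completely simple semigroups \cite{T}, Clifford semigroups \cite{GZ}, normal orthogroups \cite{ZGY} and bands \cite{GZS,YZG}. Yu and Zhao \cite[Theorem 5.4]{YZ} then settled the whole class. Their proof, the only one we know of, identifies two families of subsemigroups inside $P(S)$ by means of structure theorems of R\'edei and Pelik\'an, recovers the structure semilattice of $S$, and draws on Tamura's work \cite{T} and on several results of \cite{GZS,YZG,ZGY}. More recently, Liu and Tringali \cite{LT} treated inverse semigroups, and Damele and Loi \cite{DL} treated monoids. Neither class contains the completely regular semigroups. Our purpose is to prove the theorem of Yu and Zhao without using any of these results.

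A semigroup is \emph{completely regular} if each element $a$ lies in a subgroup. We write $a^0$ for the identity of that subgroup and $a^{-1}$ for the inverse of $a$ in it. For idempotents, $e\le h$ means $eh=he=e$. A semigroup is \emph{left zero} if it satisfies $xy=x$, and \emph{right zero} if it satisfies $xy=y$; a one-element semigroup is both. The subsemigroup generated by $X$ is $\langle X\rangle=\bigcup_{n\ge1}X^n$. We do not distinguish an element $a$ from the singleton $\{a\}$.

From now on, $S$ and $T$ are completely regular and $\psi\colon P(S)\to P(T)$ is an isomorphism. Whatever we prove for $\psi$ also holds for $\psi^{-1}$, and has a left--right dual.

The map $\psi$ need not preserve singletons: if $S$ is left zero, so is $P(S)$, and every permutation of $P(S)$ is an automorphism. We therefore keep the general plan of \cite{YZG,YZ}, which is to locate the exceptional elements and to redefine $\psi$ on them. Other borrowed ideas are credited where they occur. The savings come from Lemma~\ref{lem:gen}, which replaces the classification of subsemigroups, from Lemma~\ref{lem:key}, which replaces the analysis of the order on idempotents, and from describing the exceptional elements by their factorizations, which makes the structure semilattice unnecessary.

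Section 2 shows that $\psi$ sends every idempotent to a left or a right zero semigroup. Section 3 finds the elements whose images may fail to be singletons. Section 4 constructs an isomorphism $\eta\colon S\to T$. As in \cite{YZ}, we assume the generalized continuum hypothesis. It is used once, in the last proof, and only through its consequence
\begin{equation}\label{eq:card}
2^\kappa=2^\lambda\ \Longrightarrow\ \kappa=\lambda\qquad\text{for all cardinals }\kappa,\lambda.
\end{equation}

\section{On the images of the idempotents of $S$}

In this section $e$ is an idempotent of $S$ and $E=\psi(e)$. Since $E^2=E$, the set $E$ is a subsemigroup of $T$.

\begin{lem}\label{lem:gen}
Let $X\in P(T)$ satisfy $X\subseteq EX$ and $E\subseteq\langle X\rangle$. Then $EX=X$.
\end{lem}

\begin{proof}
Put $A=\psi^{-1}(X)$ and $Y=\psi(AS)$. As $a=aa^0=a^2a^{-1}$ for all $a\in A$, we have $A\subseteq AS=A^2S$. Hence $XY=Y$, and so
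\[
EY\subseteq\langle X\rangle Y=Y=XY\subseteq EXY=EY.
\]
Thus $EY=Y$, that is, $eAS=AS$. It follows that $A\subseteq eS$, so $eA=A$ and $EX=X$.
\end{proof}

Part (i) of the next lemma says that $E$ is breakable in the sense of R\'edei; compare \cite[Section 2]{YZ}.

\begin{lem}\label{lem:break}
The following statements hold.
\begin{enumerate}
\item $ab\in\{a,b\}$ for all $a,b\in E$. In particular, $E$ consists of idempotents.
\item If $y\in ET$, then $y\in Ey\subseteq E\cup\{y\}$. If $y\in TE$, then $y\in yE\subseteq E\cup\{y\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Suppose that $ab\notin\{a,b\}$, and put $X=E\setminus\{ab\}$. Then $\langle X\rangle=E$. Since $EX^n\subseteq EX$ for all $n\ge1$, we get $E=E\langle X\rangle=EX$. Lemma~\ref{lem:gen} now gives $X=EX=E$, which is absurd.

(ii) Let $y\in ET$. By (i), $y\in Ey$. Hence $X=E\cup\{y\}$ is contained in $EX=E\cup Ey$, and Lemma~\ref{lem:gen} gives $Ey\subseteq X$. The second statement is dual.
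\end{proof}

The following lemma is the main step. Comparing two sets that differ in one point is a device of Kobayashi \cite{K}, also used in \cite{GZS,YZ}. Deletion arguments close to the last paragraph of the proof appear in \cite[Section 3]{LT} and \cite[Lemma 3.1]{DL}.

\begin{lem}\label{lem:key}
Let $h$ be an idempotent of $S$ with $e\le h$, and put $H=\psi(h)$. If $a,b\in E$ are distinct and $ba=a$, then $a\in H$.
\end{lem}

\begin{proof}
Since $E=HE=EH$, Lemma~\ref{lem:break}(ii), applied to $h$, gives
\begin{equation}\label{eq:H}
z\in Hz\subseteq H\cup\{z\}\quad\text{and}\quad z\in zH\subseteq H\cup\{z\}\qquad(z\in E).
\end{equation}
Hence the set of idempotents $W=H\cup\{a\}$ satisfies $HW=WH=W^2=W$, and $V=\psi^{-1}(W)$ satisfies $hV=Vh=V^2=V$.

We claim that $h\in V$. Put $U=\psi(V\cup\{h\})$. The equations for $V$ give $UH=U$ and $UW=W$, so $U=UH\subseteq UW=W$. Each $k\in H$ can be written as $k=uw$ with $u\in U$ and $w\in W$. Since $u$ is idempotent, $k=uk\in UH=U$. Thus $H\subseteq U\subseteq W$, and $U$ is $H$ or $W$. So $V\cup\{h\}$ is $\{h\}$ or $V$, and in both cases $h\in V$.

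Suppose now that $a\notin H$, and put $Z=E\setminus\{a\}$ and $G=\psi^{-1}(Z)$. By \eqref{eq:H} we have $Z\subseteq ZH\subseteq(H\cup Z)\cap E=Z$. Therefore $ZH=Z$, and $ZW=Z\cup Za=E$ because $ba=a$. It follows that
\[
G=Gh\subseteq GV=\{e\}.
\]
Hence $Z=E$, a contradiction.
\end{proof}

\begin{prop}\label{prop:zero}
$E$ is a left or a right zero semigroup.
\end{prop}

\begin{proof}
Suppose that $ab=ba=a$ for some distinct $a,b\in E$. Put $Z=E\setminus\{a\}$ and $G=\psi^{-1}(Z)$. Then $ZE=EZ=E$, so $Ge=eG=e$. Let $g\in G$, $h=g^0$ and $H=\psi(h)$. From $ge=eg=e$ we get $he=hge=e$ and $eh=egh=e$. Hence $a\in H$ by Lemma~\ref{lem:key}. The subset $ZH$ of $E$ thus contains $a=ba$, and it contains $Z$ by \eqref{eq:H}. So $ZH=E$, that is, $Gh=e$, and $g=gh=e$. As $g$ was arbitrary, $G=\{e\}$ and $Z=E$, which is absurd.

By Lemma~\ref{lem:break}(i), any $a,b\in E$ therefore satisfy either $ab=a$, $ba=b$ or $ab=b$, $ba=a$. These conditions define Green's equivalences $\mathscr L$ and $\mathscr R$ on $E$. If $E$ is not left zero, choose $a,b\in E$ that are not $\mathscr L$-related, so that $a\,\mathscr R\,b$. Every $c\in E$ fails to be $\mathscr L$-related to one of them, and is then $\mathscr R$-related to both. Hence $E$ is right zero.
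\end{proof}

\section{On the singleton sets of $S$}

Call an element $a$ of a semigroup \emph{left rigid} if $xy=a$ implies $x=a$, \emph{right rigid} if $xy=a$ implies $y=a$, and \emph{rigid} if it is one or the other. These notions apply in $P(S)$ and $P(T)$ as well, where $\psi$ clearly preserves them. We shall see that only a rigid element of $S$ can have an image with more than one point.

\begin{lem}\label{lem:rigid}
Let $Q$ be any semigroup.
\begin{enumerate}
\item If $a\in Q$ is left rigid and $axy=a$, then $ax=ay=a$.
\item A nonempty set of left rigid elements of $Q$ is left rigid in $P(Q)$.
\item If a left zero subsemigroup $B$ of $Q$ is left rigid in $P(Q)$, then its elements are left rigid in $Q$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Rigidity gives $ax=a$, and then $ay=axy=a$.

(ii) If $XY$ consists of left rigid elements, then $xy=x$ for all $x\in X$ and $y\in Y$. Hence $X=XY$.

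(iii) Let $xy=b\in B$. Then $Bxy=B$, so $By=B$ by (i). Thus $(B\cup\{x\})y=B$, and the rigidity of $B$ gives $x\in B$. Therefore $x=xb=x^2y=xy=b$.
\end{proof}

\begin{prop}\label{prop:rigid}
Let $e$ be an idempotent of $S$. If $E=\psi(e)$ is a right zero semigroup with at least two elements, then $e$ is right rigid.
\end{prop}

\begin{proof}
Let $xy=e$. We first show that $ye=e$. Put $Y=\psi(ye)$, so that $YE=Y$ and $\psi(x)Y=E$. Take $t\in Y$ and $s\in\psi(x)$. Then $tf=t$ for some $f\in E$, and $st\in E$, so $st=(st)f=f$. Choose $g\in E\setminus\{f\}$. Since $s(tg)=fg=g\ne st$, we have $tg\ne t$, and Lemma~\ref{lem:break}(ii) gives $tg\in E$. Hence $t=tf=(tg)f\in E$. Thus $Y\subseteq E$, so $Y=YE=E$ and $ye=e$.

Now put $h=y^0$ and $H=\psi(h)$. Then $he=hye=e$ and $eh=xyh=e$. Lemma~\ref{lem:key} applies to any two distinct elements of $E$, so $E\subseteq H$. As $H$ is left or right zero by Proposition~\ref{prop:zero}, it follows that $H=HEH=E$. Hence $h=e$ and $y=yh=ye=e$.
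\end{proof}

\begin{thm}\label{thm:single}
Let $a\in S$. If $\psi(a)$ is not a singleton, then $a$ is rigid and $\psi(a)$ is a left or a right zero semigroup.
\end{thm}

\begin{proof}
Put $e=a^0$. Suppose first that $\psi(e)=\{f\}$. Then $\psi(a)$ is a singleton, by an observation of Gould and Iskra \cite{GI}: for $s,s'\in\psi(a)$ and $u\in\psi(a^{-1})$ we have $su=us'=f$, and so $s=sf=sus'=fs'=s'$.

Otherwise $\psi(e)$ is a left or a right zero semigroup with at least two elements, and $e$ is rigid by Proposition~\ref{prop:rigid} or its dual. Then $e=aa^{-1}=a^{-1}a$ forces $a=e$.
\end{proof}

\section{Global determinism of completely regular semigroups}

It remains to deal with the rigid elements. We group them by an equivalence modelled on the relations $\rho_\alpha$ of \cite[Section 5]{YZ}.

A left rigid element $e\in S$ is idempotent, because $e=e^0e$. For such an $e$, consider the following condition on $A\in P(S)$:
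\begin{equation}\label{eq:rho}
xA=xe\ \text{ for all }x\in S,\qquad Ax=ex\ \text{ for all }x\in S\text{ with }ex\ne e.
\end{equation}
It holds for $A$ exactly when it holds for every element of $A$. Let $e\rho$ be the set of left rigid elements that satisfy it. If $a\in e\rho$, then $ea=e$ and $ae=a$, and hence
\begin{equation}\label{eq:stab}
ax=a\iff ex=e\qquad(x\in S).
\end{equation}
Consequently the sets $e\rho$ partition the left rigid elements, and each of them is a left zero semigroup. Define $e\rho$ dually for right rigid $e$. If $e$ is rigid on both sides, both definitions give $\{e\}$, since either of $ea=e$ and $ae=e$ forces $a=e$. Finally, put $a\rho=\{a\}$ if $a$ is not rigid. These sets are the classes of an equivalence $\rho$ on $S$. We define $\rho$ on $T$ in the same way.

\begin{prop}\label{prop:class}
Let $e\in S$ be left rigid and let $f\in\psi(e)$. Then $f$ is left rigid, and $\psi(A)\subseteq f\rho$ for every nonempty $A\subseteq e\rho$.
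\end{prop}

\begin{proof}
By Lemma~\ref{lem:rigid}(ii), $E=\psi(e)$ is left rigid in $P(T)$. If $E$ is right zero, then $fE=E$ forces $E=\{f\}$. So $E$ is left zero in any case, by Proposition~\ref{prop:zero}. In particular, $F=\psi^{-1}(f)$ satisfies $eF=e$.

We claim that $F$ satisfies \eqref{eq:rho}; compare \cite[Corollary 2.6]{YZG}. Let $x\in S$. If $\psi(xe)=\psi(x)E$ is a singleton, then it equals $\psi(x)f$, and so $xF=xe$. Likewise $Fx=ex$ if $\psi(ex)$ is a singleton. By Theorem~\ref{thm:single}, only rigid products remain, and there are three cases.
\begin{itemize}
\item If $xe$ is left rigid, then $x=xe$, so $xF=xeF=xe$.
\item If $xe$ is right rigid, then $e=xe$ is right rigid, and $eF=e$ forces $F=e$.
\item If $ex\ne e$ is rigid, then it is right rigid, and $e(Fx)=ex$ forces $Fx=ex$.
\end{itemize}
This proves the claim.

Put $B=\psi(A)$. Both $A$ and $F$ satisfy \eqref{eq:rho}, so $XA=Xe=XF$ for every $X\in P(S)$. Hence
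\[
tB=tf\qquad\text{for all }t\in T.
\]
Since $A^2=A$, we get $B=B^2=Bf$. Thus $bB=bf=b$ for all $b\in B$, and $B$ is left zero. By Lemma~\ref{lem:rigid}(ii), $A$ is left rigid in $P(S)$, so $B$ is left rigid in $P(T)$. By Lemma~\ref{lem:rigid}(iii), the elements of $B$ are left rigid. The case $A=\{e\}$ shows that $f$ is left rigid.

Finally, let $t\in T$ with $ft\ne f$, and put $X=\psi^{-1}(t)$. By Theorem~\ref{thm:single} for $\psi^{-1}$, either $X$ is a singleton or $xx'x=x$ for all $x,x'\in X$. So if $ex=e$ for some $x\in X$, then $eX=e$ by Lemma~\ref{lem:rigid}(i). This would give $Et=E$ and $ft=f(ft)=f$, which is false. Hence $ex\ne e$ for all $x\in X$, and \eqref{eq:rho} yields $AX=eX=FX$. Therefore $Bt=ft$, and we conclude that $B\subseteq f\rho$.
\end{proof}

\begin{thm}[Yu and Zhao]\label{thm:main}
Assume the generalized continuum hypothesis, or merely \eqref{eq:card}. If $S$ and $T$ are completely regular semigroups and $P(S)\cong P(T)$, then $S\cong T$.
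\end{thm}

\begin{proof}
By Theorem~\ref{thm:single}, Proposition~\ref{prop:class} and its dual, for every $\rho$-class $K$ of $S$ there is a $\rho$-class $K'$ of $T$ such that $\psi$ maps $P(K)$ into $P(K')$. The same holds for $\psi^{-1}$. Hence $K\mapsto K'$ is a bijection between the classes, and $\psi$ maps $P(K)$ onto $P(K')$. By \eqref{eq:card}, $|K|=|K'|$. Choose a bijection $\eta\colon S\to T$ that maps each $K$ onto $K'$. Then $\psi(a)\subseteq\eta(a)\rho$ for all $a\in S$.

Let $a,b\in S$, and take $s\in\psi(a)$ and $t\in\psi(b)$, so that $st\in\psi(ab)$. Put $s'=\eta(a)\in s\rho$ and $t'=\eta(b)\in t\rho$. We show that $s't'=\eta(ab)$.

\emph{Case 1: $ab$ is not rigid.} Then $\psi(ab)=st=\eta(ab)$, and $st$ is not rigid, by Proposition~\ref{prop:class} for $\psi^{-1}$ and its dual. We have $s't=st$. Indeed, if $s$ is not rigid, then $s'=s$; if $s$ is right rigid, use the dual of \eqref{eq:rho}; and if $s$ is left rigid, then $st\ne s$ and \eqref{eq:rho} applies. The dual argument, applied to the non-rigid product $s't$, gives $s't'=s't$. Hence $s't'=st=\eta(ab)$.

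\emph{Case 2: $ab$ is left rigid.} Then $ab=a$. By Proposition~\ref{prop:class}, $st$ is left rigid, so $st=s$. Hence $s'$ is left rigid, and $s't=s'$ by \eqref{eq:stab}. Since $t'\in t\rho$, the element $t$ is one of $t'$, $tt'$, $t't$. Lemma~\ref{lem:rigid}(i) now gives $s't'=s'=\eta(a)=\eta(ab)$.

\emph{Case 3: $ab$ is right rigid.} This is dual to Case 2.

Thus $\eta$ is an isomorphism.
\end{proof}

\begin{rem}
The assumption \eqref{eq:card} cannot be dropped: if $\kappa\ne\lambda$ and $2^\kappa=2^\lambda$, then the left zero semigroups of cardinalities $\kappa$ and $\lambda$ have isomorphic globals. It is not needed when all $\rho$-classes of $S$ are finite. If they are all singletons, then $\psi$ itself restricts to an isomorphism from $S$ onto $T$.
\end{rem}

\end{document}
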